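\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\bA}{\mathbb A}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\finis}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\bf\Large Semicenters of Lie algebras beyond the Frobenius case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\stm{Abstract.}
Let $\g$ be a finite dimensional Lie algebra over an algebraically closed field of characteristic zero and $T$ a torus of derivations of $\g$. Ooms proved that the semicenter $Sz(U(\g))$ is a polynomial algebra if $L=T\oplus\g$ has index zero. We give generators and relations for $Sz(U(\g))$ when $L$ has index at most one, decide when it is polynomial, and list exactly the algebras that occur for solvable or nilpotent $\g$. In index two even finite generation can fail. With no assumption on tori, we prove that a semicenter of transcendence degree at most three is finitely generated. This bound is optimal too: the center of $U(\g)$ is finitely generated for every nilpotent $\g$ of index at most three, but not for every one of index four.

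\head{1. INTRODUCTION}

Throughout, $\g$ is a nonzero finite dimensional Lie algebra over an algebraically closed field $k$ of characteristic zero, $i(\g)$ is its index and $c(\g)=(\dim\g+i(\g))/2$. The semi-invariants of the enveloping algebra $U(\g)$ and of the symmetric algebra $S(\g)$ generate the semicenters $Sz(U(\g))$ and $Sz(S(\g))$. These two algebras are isomorphic [RV], so we work in $S(\g)$. If the radical of $\g$ is nilpotent they are isomorphic to the center $Z(U(\g))$. In general they need not be finitely generated [DDV].

Let $T\subset\Der\g$ be a torus and $L=T\oplus\g$ the semi-direct product. The main theorem of Ooms [O1, Theorem 3.5] says that if $L$ is Frobenius, i.e.\ $i(L)=0$, then $Sz(S(\g))$ is freely generated by the irreducible factors of a determinant, whose degrees add up to at most $c(\g)$. Ooms later proved polynomiality when the central elements generate the field of invariants, for nilpotent Lie algebras of index at most two, and for certain quadratic ones [O2, Theorems 37, 45, 52]. Yakimova proved it for algebraic contact Lie algebras, which have index one, and showed that it fails for some other Lie algebras of index one [Y].

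We obtain the following.
\begin{itemize}
\item[(A)] If $i(L)\le1$, then $Sz(S(\g))$ is a complete intersection. When it is not polynomial, its relations are trinomials, read off from the reducible members of one pencil of semi-invariants. It is polynomial if and only if there are at most two such members. The degree bound of [O1] extends to this situation (Theorem 3.1).
\item[(B)] For solvable $\g$ with $i(L)\le1$ we determine exactly which algebras occur. Each of them is the center of the enveloping algebra of a nilpotent Lie algebra (Theorem 5.3).
\item[(C)] For any $\g$, the semicenter is polynomial if its transcendence degree is at most two, and finitely generated if it is three (Corollary 3.2, Theorem 3.3).
\item[(D)] There is a nilpotent $\g$ with $i(\g)=4$ and $i(L)=2$ for which $Z(U(\g))$ is not finitely generated (Theorem 5.4). So neither (A) nor (C) can be extended by one more step.
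\end{itemize}

As a statement on graded factorial rings, the trinomial presentation in (A) is known. It goes back to Mori and Ishida, and was proved in general by Hausen and Herppich [HH] and by Freudenburg and Nagamine [FN]. For the two-dimensional part of (C) compare Kempf [K] and [FN]. We include the short proofs in the form that we need. The main new points are the restrictions on the trinomials together with their converse (B), the three-dimensional part of (C), and (D). The closest result to the last two that we know is due to Tevelev [T]. He shows that linear actions of $\mathbb G_a^2$ in at most five variables have finitely generated invariants, and gives a counterexample in seven variables, which corresponds to index five.

Section 4 contains examples. One of them shows that the list in (B) is too short for nonsolvable $\g$. For such $\g$ we prove necessary conditions, but we do not obtain the exact list. Section 5 contains the construction behind (B) and (D).

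\head{2. PRELIMINARIES AND GENERAL RESULTS}

\stm{(i) The semicenter.}
A nonzero $v\in S(\g)$ is a semi-invariant if $\mathrm{ad}\,x(v)\in kv$ for all $x\in\g$. It is proper if it is not invariant. Every divisor of a semi-invariant is a semi-invariant. We write $R(\g)$ for the quotient field of $S(\g)$ and $r(\g)$ for the transcendence degree of $Sz(S(\g))$. Recall that $r(\g)\ge1$ [D, 4.9.4].

\stm{THEOREM 2.1.} [OV, Propositions 3.1 and 4.1]
There is a Lie algebra $\g'$ without proper semi-invariants such that $Sz(S(\g))=S(\g')^{\g'}$ as graded algebras, $c(\g')=c(\g)$ and $i(\g')=r(\g)$. If $\g$ has no proper semi-invariants, one may take $\g'=\g$.

\stm{(ii) The complexity.}
Let $T\subset\Der\g$ be a torus, i.e.\ a commutative Lie algebra of diagonalizable derivations. We allow $T=0$. Let $\hat L$ be the direct sum of $L=T\oplus\g$ and the line spanned by the Euler derivation of $S(\g)$. A {\it relative invariant} is a semi-invariant of $\hat L$ in $S(\g)$. It is homogeneous, and its weight in $\hat L^*$ records its degree. An irreducible relative invariant, taken up to a scalar, will be called {\it basic}.

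The relative invariants span $Sz(S(\g))$ [O1, Lemma 3.3 and proof of Proposition 3.4]. Hence the basic invariants generate it. Relative invariants with distinct weights are linearly independent. Therefore those with $\bZ$-independent weights are algebraically independent.

Put $K=R(\g)^{\hat L}$. This field is algebraically closed in $R(\g)$. Its nonzero elements are the quotients of relative invariants of equal weight. We call
$$\delta=\delta(\g,T)=\mathrm{trdeg}_kK$$
the {\it complexity}. It is controlled by the matrix $B=(z_a(x_b))$, where $x_1,\dots,x_n$ is a basis of $\g$ and $(z_a)$ is a basis of $\hat L$.

\stm{LEMMA 2.2.}
We have $\delta\le n-\rank B\le i(L)$ and $\delta\le r(\g)-1$. If $L$ is contact, then $\rank B=n$.

\stm{PROOF.}
The gradient of an element of $K$ lies in the kernel of $B$. This gives the first inequality. Let $B'$ be the matrix of Lie brackets of $L$, with one more row consisting of the basis of $L$. Then $B$ is obtained from $B'$ by deleting $\dim T$ columns, so
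$$n-\rank B\le\dim L-\rank B'\le i(L).$$
To say that $L$ is contact means that $i(L)=1$ and $\rank B'=\dim L$. Finally, $K$ lies in the quotient field of $Sz(S(\g))$, and a relative invariant of positive degree is transcendental over $K$. \finis

\stm{(iii) Trinomial algebras.}
Let $s\ge2$ and let
$$M_i=X_{i1}^{m_{i1}}\cdots X_{in_i}^{m_{in_i}},\qquad n_i\ge1,\quad m_{ij}\ge1,\quad i=1,\dots,s,$$
be monomials in disjoint sets of variables. If $s\ge3$ we require that no $M_i$ is a single variable. Given distinct nonzero scalars $c_3,\dots,c_s$ and further variables $W_1,\dots,W_h$, put
\begin{equation}
A=k[X_{ij},W_l]\,/\,(M_1-c_iM_2-M_i:\ i=3,\dots,s). \tag{1}
\end{equation}
We write $d_i=\gcd_jm_{ij}$ and $\mu_i=\min_jm_{ij}$, and call $M_i$ {\it thick} if $\mu_i\ge2$. After rescaling the variables, any two of the $M_i$ can take the roles of $M_1$ and $M_2$.

\stm{LEMMA 2.3.}
$A$ is a complete intersection of dimension $2+h+\sum_i(n_i-1)$. It is polynomial if and only if $s=2$. It is spanned over $k[M_1,M_2]$ by the monomials that are divisible by no $M_i$.

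\stm{PROOF.}
For a suitable lexicographic order the relations have the pairwise coprime leading terms $M_3,\dots,M_s$, so they form a regular sequence. They have no linear terms, so for $s\ge3$ the origin is a singular point. The last claim holds because each $M_i$ is a linear combination of $M_1$ and $M_2$ in $A$. \finis

\stm{(iv) Semi-direct products.}

\stm{LEMMA 2.4.}
Let an algebraic group with Lie algebra $\h$ act linearly on $E$, with finite stabilizers at general points. Regard $V=E^*$ as an abelian ideal of $\h\oplus V$. Then $i(\h\oplus V)=\dim E-\dim\h$, and every semi-invariant of $S(\h\oplus V)$ lies in $S(V)=k[E]$.

\stm{PROOF.}
Choose bases $(h_a)$ of $\h$ and $(v_b)$ of $V$. The matrix $C=([h_a,v_b])$ has rank $\dim\h$. The matrix of Lie brackets is $\left(\begin{smallmatrix}*&C\\-C^t&0\end{smallmatrix}\right)$, which has rank $2\dim\h$. This gives the index. Since $V$ acts locally nilpotently, it annihilates any semi-invariant $f$. So $\sum_a(\partial f/\partial h_a)[h_a,v_b]=0$ for all $b$, and hence all $\partial f/\partial h_a$ vanish. \finis

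\stm{(v) Two results from algebraic geometry.}

\stm{THEOREM 2.5.} (Artin [A, Theorem 2.3], applied to each connected component.)
Let $E$ be a curve on a smooth projective surface. Suppose that the intersection matrix of its components is negative definite and that $p_a(Z)\le0$ for every divisor $Z>0$ supported on $E$. Then there is a birational morphism onto a normal projective surface which contracts precisely the components of $E$.

\stm{THEOREM 2.6.} (Goto, Nishida and Watanabe [GNW].)
Let $\p\subset k[y_1,y_2,y_3]$ be the ideal of the curve $(t^{25},t^{29},t^{72})$. The symbolic Rees algebra $\bigoplus_{\nu\ge0}\p^{(\nu)}$ is not finitely generated.

\head{3. THE MAIN RESULT}

If $\delta=1$, then by L\"uroth's theorem $K=k(F/G)$ for coprime relative invariants $F,G$ of the same weight. Let $D$ be their degree. The nonzero elements of $kF+kG$, up to scalars, are the {\it members} of the pencil. They are pairwise coprime, and every nonzero element of $K$ is a scalar times a product of integer powers of members. We call a member {\it special} if it is not irreducible.

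\stm{THEOREM 3.5 OF [O1]} corresponds to $i(L)=0$ in the following statement.

\stm{THEOREM 3.1.}
Suppose that $\delta(\g,T)\le1$, as is the case if $i(L)\le1$. Then the following hold.
\begin{itemize}
\item[1.] If $\delta=0$, there are finitely many basic invariants and they freely generate $Sz(S(\g))$. If $\rank B=n$, they are the irreducible factors of the greatest common divisor of the $n\times n$ minors of $B$.

\item[2.] Let $\delta=1$. There are finitely many special members, and finitely many basic invariants $w_1,\dots,w_h$ dividing no member. Let $P_1,\dots,P_s$ be the special members. If there are fewer than two, add other members to make $s=2$. Normalize them so that $P_i=P_1-c_iP_2$ for $i\ge3$, and factor them as $P_i=\prod_jv_{ij}^{m_{ij}}$. Then $X_{ij}\mapsto v_{ij}$, $W_l\mapsto w_l$ defines an isomorphism from the algebra (1) onto $Sz(S(\g))$.

\item[3.] In case 2, $Sz(S(\g))$ is polynomial if and only if there are at most two special members.

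\item[4.] In case 2, the $d_i$ are pairwise coprime, at most two of them exceed $1$, and $\sum_i(1-1/\mu_i)<2$. In particular at most three $M_i$ are thick. If $\g$ is solvable, at most two are thick.

\item[5.] In both cases the sum of the degrees of the generators, minus the sum of the degrees of the relations, is at most $c(\g)$.
\end{itemize}

\stm{PROOF.}
(1) Here $K=k$. By unique factorization, the weights of the basic invariants are $\bZ$-independent. So the basic invariants are algebraically independent, and there are at most $n$ of them. This is the argument of Sato and Kimura [SK].

Let $\rank B=n$ and let $q$ be the greatest common divisor of the maximal minors. These minors generate an $\hat L$-stable ideal. Hence $q$ divides $z(q)$ for all $z\in\hat L$, and $q$ is a relative invariant. Conversely, if $v$ is basic, then modulo $v$ its gradient is a nonzero vector in the kernel of $B$. So $v$ divides $q$.

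\medskip
(2) Form a set $\Sigma$ consisting of the basic invariants that divide no member, and of all but one of the distinct basic factors of each member. The weights of the elements of $\Sigma$ are $\bZ$-independent. Indeed, a Laurent monomial in $\Sigma$ of weight zero lies in $K$, so it is a product of powers of members. The omitted factors show that all these powers are trivial. Thus $\Sigma$ is finite.

If $v^m$ divides a member, then $v^{m-1}$ divides the nonzero form $F\,dG-G\,dF$. This form changes only by a scalar when the basis of the pencil is changed. Hence only finitely many members have a multiple factor. The finiteness claims follow.

Every basic invariant is some $v_{ij}$, some $w_l$, or an irreducible member. The last lie in $kP_1+kP_2$. So our map is well defined and surjective. By Lemma 2.3 it remains to show that the elements $\rho P_1^aP_2^b$ are linearly independent, where $\rho$ runs over the monomials in the $v_{ij},w_l$ divisible by no $P_i$. If $\rho P_1^aP_2^b$ and $\rho'P_1^{a'}P_2^{b'}$ have the same weight, then $\rho/\rho'$ is a product of integer powers of the $P_i$. This forces $\rho=\rho'$ and $a+b=a'+b'$. For fixed $\rho$ and $a+b$ the elements are independent, since $P_1/P_2\notin k$.

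\medskip
(3) This follows from (2) and Lemma 2.3.

\medskip
(4) If a prime number $p$ divides $d_i$ and $d_j$, $i\ne j$, then $P_i/P_j$ is a $p$-th power in $R(\g)$, and hence in $K$. This is impossible, since $P_i/P_j$ generates $K$.

The coefficients of $F\,dG-G\,dF$ have degree $2D-1$ and are divisible by $\prod v_{ij}^{m_{ij}-1}$. Since $\sum_j\deg v_{ij}\le D/\mu_i$, we get $D\sum_i(1-1/\mu_i)\le2D-1$.

Suppose that three of the $d_i$ exceed $1$. As they are pairwise coprime and $d_i\le\mu_i$, they must be $2,3,5$. We exclude this as in the classical theorem of Halphen. Let $K'/K$ be the icosahedral extension of degree $60$, branched at the three corresponding points of $\bP^1$ with indices $2,3,5$. By Abhyankar's lemma, $K'R(\g)$ is unramified over every prime divisor of $\g^*$. By purity of the branch locus and the simple connectedness of affine space, $K'\subset R(\g)$. But $K$ is algebraically closed in $R(\g)$, a contradiction.

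Now let $\g$, and hence $\hat L$, be solvable. By Lie's theorem we can choose the basis so that each $kx_1+\dots+kx_a$ is $\hat L$-stable. Let $x=x_a$ be the last variable occurring in $F$ or $G$, say in $F$, and put $K_0=k(x_1,\dots,x_{a-1})$. Then $K\cap K_0=k$, since otherwise $F/G$ would be algebraic over $K_0$.

Choose $y\in x+K_0$ such that $F=\sum_{j\le m}p_jy^j$ with $p_j\in K_0$, $p_m\ne0$ and $p_{m-1}=0$. For $z\in\hat L$ we have $z(y)=\lambda(z)y+b(z)$ with $\lambda(z)\in k$ and $b(z)\in K_0$. The coefficient of $y^{m-1}$ in $z(F)$ is $mp_mb(z)$, so $b(z)=0$. Hence all terms of $F$ and $G$, viewed as polynomials in $y$ over $K_0$, are semi-invariants of one and the same weight. Their ratios lie in $K$.

The nonzero elements of $K$ of the form $py^j$, with $p\in K_0$ and $j\in\bZ$, form a group. The exponent $j$ embeds this group modulo $k^*$ into $\bZ$. Let $u=py^j$, $j>0$, be a generator modulo $k^*$. Then $F/G\in k(u)$, so $K=k(u)$. With two exceptions, each member is therefore the numerator of some $u-c$ with $c\in k^*$. Since $u-c$ is a separable polynomial in $x$ of positive degree over $K_0$, this member has a simple factor.

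\medskip
(5) We adapt the sum rule of [OV, Proposition 1.4]. By Theorem 2.1 we may regard $A=Sz(S(\g))$ as $S(\g')^{\g'}$. Put $r=i(\g')=\dim A$, and let $a$ be the number to be estimated. The Poincar\'e residue of the complete intersection $A$ is an $r$-form $\Omega$, homogeneous of degree $a$, which is regular and nowhere zero on the smooth locus of $\mathrm{Spec}\,A$.

Let $p$ be a prime of $S(\g')$. Either $p$ divides no nonzero element of $A$, or $p\in A$ and $p$ is a uniformizer of both $A_{(p)}$ and $S(\g')_{(p)}$. In both cases a general point of $p=0$ maps to a smooth point of $\mathrm{Spec}\,A$, and the map is smooth there. So the coefficients of the pullback of $\Omega$ are polynomials of degree $a-r$ without a common factor.

These coefficients are Pl\"ucker coordinates of the kernel of the matrix of Lie brackets of $\g'$. Up to signs, so are the principal Pfaffians of order $\dim\g'-r$, which have degree $(\dim\g'-r)/2$. The Pfaffians are therefore a polynomial multiple of the coefficients. Hence $a\le(\dim\g'+r)/2=c(\g)$. \finis

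\stm{REMARK.}
The proof of (1) is valid over any field of characteristic zero if $T$ is split. By Lemma 2.2, (1) covers both the Frobenius case of [O1] and the contact case of [Y]. The same proof gives polynomiality whenever $K\subset R(Z(\g))$, because the basic invariants outside $S(Z(\g))$ then have independent weights modulo the weights of $Z(\g)$. This covers the polynomiality statement of [O2, Theorem 37].

\stm{COROLLARY 3.2.}
If $r(\g)\le2$, then $Sz(S(\g))$ is a polynomial algebra. In particular, $Z(U(\g))$ is polynomial if $i(\g)\le2$ and $\g$ has no proper semi-invariants.

\stm{PROOF.}
Take $T=0$. Then $\delta\le1$ by Lemma 2.2, and we may assume $\delta=1$. The dimension formula of Lemma 2.3 gives $n_i=1$ for all $i$. So every special member has $d_i>1$. Now apply (4) and (3) of Theorem 3.1. \finis

In transcendence degree three the complexity may be two, and a different argument is needed. Following Zariski [Z], we describe the invariants by means of a divisor on a surface.

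\stm{THEOREM 3.3.}
If $r(\g)=3$, then $Sz(S(\g))$ is finitely generated. In particular, $Z(U(\g))$ is finitely generated if $i(\g)=3$ and $\g$ has no proper semi-invariants.

\stm{PROOF.}
By Theorem 2.1 we may assume that $\g$ has no proper semi-invariants. Then $A=S(\g)^{\g}$ contains all divisors of its nonzero elements. Take $T=0$, so that $K$ is the degree zero part of the quotient field of $A$. It has transcendence degree two. Let $X$ be a smooth projective surface with function field $K$, and let $\pi$ be the dominant rational map from $\bP=\bP(\g^*)$ to $X$.

By generic smoothness, $\pi$ contracts only finitely many prime divisors of $\bP$ to points. The restrictions of their valuations to $K$ are divisorial, by Abhyankar's inequality. So after finitely many blow-ups of $X$, no prime divisor of $\bP$ is contracted to a point. Let $E$ be the union of the irreducible curves of $X$ that are dominated by no prime divisor of $\bP$. There are finitely many of these, since they miss the open image of the smooth locus of $\pi$.

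\medskip
{\it The curve $E$ can be contracted.} A rational function or differential form on $X$ that is regular outside $E$ pulls back to one that is regular in codimension one on $\bP$, hence regular on $\bP$. So every such function is constant, and every such $1$-form or $2$-form is zero. Consequently $\chi(\mathcal O_X)=1$, and for each divisor $Z>0$ supported on $E$ we have
$$h^0(Z)=1,\qquad h^0(K_X+Z)=0.$$
By Serre duality $h^2(Z)=h^2(K_X+Z)=0$. Thus $\chi(Z)\le1$ and $\chi(K_X+Z)\le0$. The Riemann--Roch theorem now gives
$$p_a(Z)=\chi(K_X+Z)\le0,\qquad Z^2=\chi(Z)+\chi(K_X+Z)-2<0.$$
If $Z_1,Z_2\ge0$ are supported on $E$ and have no common component, then $(Z_1-Z_2)^2\le Z_1^2+Z_2^2$. So the intersection form on $E$ is negative definite. By Theorem 2.5, $E$ can be contracted, giving a normal projective surface $\bar X$.

\medskip
{\it The prime divisors of $\bar X$ correspond to the homogeneous primes of $A$.} Let $p$ be a homogeneous prime of $S(\g)$. If $p\notin A$, then $\ord_p$ is trivial on $K$. If $p\in A$ and $p'$ is any other homogeneous prime of $A$, then $p^{\deg p'}/p'^{\,\deg p}\in K$ has positive order at $p$ and negative order at $p'$. Hence
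$$\ord_p|_K=e_p\ord_{\Gamma_p}$$
for an integer $e_p\ge1$ and a prime divisor $\Gamma_p$ of $\bar X$, and distinct $p$ give distinct $\Gamma_p$. By the definition of $E$, every prime divisor of $\bar X$ arises in this way.

\medskip
Let $H=\sum n_p\Gamma_p$ be an effective very ample divisor on $\bar X$. Put $f=\prod p^{\,n_pe_p}\in A$ and $d=\deg f$. For $\varphi\in K$, the element $\varphi f^j$ is a polynomial exactly when $\varphi\in H^0(\bar X,jH)$. Therefore
$$\bigoplus_{j\ge0}A_{jd}\;\cong\;\bigoplus_{j\ge0}H^0(\bar X,jH),$$
which is finitely generated. The algebra $A$ is integral over this subalgebra and lies in a finite extension of its quotient field. Hence $A$ is a finite module over it. \finis

\stm{REMARK.}
The proof applies to any graded subalgebra of a polynomial ring that has transcendence degree three and contains the divisors of its nonzero elements. Examples are the three-dimensional rings of invariants of linear actions of connected groups without nontrivial characters.

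\head{4. EXAMPLES}

\noindent
1. The Lie algebra $\g_{6,15}$ has the nonzero brackets
$$[x_1,x_2]=x_3,\quad[x_1,x_3]=x_4,\quad[x_2,x_3]=x_5,\quad[x_1,x_5]=[x_2,x_4]=x_6.$$
It is one of the exceptions listed in [O1], for which no torus makes $L$ Frobenius. It has index two and the invariants $x_6$ and $x_3x_6-x_4x_5$. Take $T=\langle\diag(1,1,2,3,3,4)\rangle$. The pairs (eigenvalue, degree) of the two invariants are $(4,1)$ and $(6,2)$. These are independent, so $\rank B=6$ and Theorem 3.1(1) applies.

\medskip\noindent
2. Let $\g=\g_{5,5}$, with $[x_1,x_i]=x_{i+1}$ for $i=2,3,4$, and let
$$T=\langle\diag(1,0,1,2,3),\ \diag(0,1,1,1,1)\rangle.$$
By Lemma 2.4, $i(L)=1$. The pencil is spanned by $f_1^3$ and $f_2^2$, where
$$f_1=2x_3x_5-x_4^2,\qquad f_2=3x_2x_5^2-3x_3x_4x_5+x_4^3.$$
There is a third special member, $f_1^3+f_2^2=x_5^2f_3$ with $\deg f_3=4$. This explains the relation listed in [O1, Section 5]. The count in Theorem 3.1(5) reads $1+2+3+4-6=4=c(\g)$. Since $i(\g)=3$, the bound in Corollary 3.2 is sharp.

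\medskip\noindent
3. For nonsolvable $\g$, three thick monomials do occur. Let $C$ be the space of binary cubic forms. For $c\in C$ let $H$ and $J$ be the Hessian and Jacobian covariants and $\Delta$ the discriminant, scaled so that $J^2+H^3=\Delta c^2$. The $SL_2$-invariant rational functions of $(c,w)\in C\times k^2$ form the field $k(c(w),H(w),J(w))$.

Identify $k^2$ with its dual by the symplectic form. Put $M=S^4(k^2)$ and define $\psi(c):M\to k^2$ by
$$\psi(c)(\xi^4)=H(\xi)\,d_\xi c-c(\xi)\,d_\xi H.$$
This is equivariant and cubic in $c$. If $c=\ell^2\ell'$ for independent linear forms $\ell,\ell'$, then $H$ is a nonzero multiple of $\ell^2$, and the image of $\psi(c)$ is the line $\ell'=0$.

Let $E$ be the space of tuples $(x,c,b_0,\dots,b_4)$, where $x\in k$, $c\in C$, and $b_j$ is a $j$-linear map from $C^j$ to $M\oplus k^2$. Put
$$(a,w_0)=\sum_jx^{4-j}b_j(c,\dots,c),\qquad w=x\psi(c)a+\Delta(c)w_0.$$
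Let $U$ be the vector group generated by the following two kinds of linear maps.
\begin{itemize}
\item For a $j$-linear map $\beta$, $1\le j\le4$: add $x\beta$ to $b_j$ and subtract $\beta(c,\cdot)$ from $b_{j-1}$.
\item For $m\in M$: add $x$ times the polarization of $\Delta(\cdot)m$ to $b_4$, and subtract $x$ times the polarization of $\psi(\cdot)m$ from $b_3$.
\end{itemize}
Where $x\Delta\ne0$, the group $U$ is simply transitive on the fibers of $(x,c,w)$. It is normalized by $SL_2$ and by three one-parameter groups. The first scales $b$ and the second scales $(x,c)$. The third multiplies $c$ by $\lambda$ and the two components of $b_j$ by $\lambda^{-j}$ and $\lambda^{-j-1}$. Together they scale $x,c,w$ independently. Let $T$ be their Lie algebra and $\g=sl_2\oplus\Lie U\oplus E^*$. By Lemma 2.4,
$$i(L)=7-3-3=1,\qquad K=k(H(w)^3/J(w)^2).$$

The polynomials $H(w)$ and $J(w)$ on $E$ are coprime. Indeed, the linear map $b\mapsto w$ is onto for general $(x,c)$, so a common prime factor $p$ would depend on $(x,c)$ only. But $H(w)\ne0$ at a general point of $p=0$. For $p\ne\Delta$ the map $b\mapsto w$ is still onto, and for $p=\Delta$ its image is the line $\ell'=0$. The last fact also shows that $c(w)=\Delta f$ for a polynomial $f$. So the pencil has the three thick members $H(w)^3$, $J(w)^2$ and $\Delta^3f^2$.

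\head{5. NILPOTENT LIE ALGEBRAS WITH PRESCRIBED CENTER}

We now construct linear unipotent actions that are free at general points and have prescribed invariants. Step 3 below is the device used by Nagata [N]. Cox rings of blow-ups along linear subspaces were realized as rings of invariants by Doran and Giansiracusa [DG], and the connection between monomial curves and Hilbert's fourteenth problem appears in [KM].

Let $\Pi_d$ be the space of polynomials of degree at most $d$ in $\Theta=(\Theta_1,\dots,\Theta_e)$, and let $M$ be a vector space. On the pairs $(\theta,\Phi)\in k^e\times(\Pi_d\otimes M)$ consider the affine maps
\begin{align*}
\sigma_c(\theta,\Phi)&=(\theta+c,\ \Phi(\Theta-c)),\\
\varepsilon_Q(\theta,\Phi)&=\Big(\theta,\ \Phi+Q_0+\sum_{a=1}^e(\Theta_a-\theta_a)Q_a\Big).
\end{align*}
Here $c\in k^e$, $Q_0\in M$, and $Q_a\in\Pi_{d-1}\otimes M$ involves only $\Theta_1,\dots,\Theta_a$.

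\stm{LEMMA 5.1.}
The $\varepsilon_Q$ form a vector group, which is normalized by the $\sigma_c$ and is simply transitive on the pairs with given $\theta$. The value $\Phi(\theta)$ is fixed by $\sigma_c$, and is translated by $Q_0$ under $\varepsilon_Q$.

\stm{PROOF.}
Conjugation by $\sigma_c$ replaces $Q_a(\Theta)$ by $Q_a(\Theta-c)$. Successive division by $\Theta_e-\theta_e,\dots,\Theta_1-\theta_1$ writes each element of $\Pi_d\otimes M$ uniquely as $Q_0+\sum(\Theta_a-\theta_a)Q_a$. The last assertion is clear. \finis

We fix the following data.
\begin{itemize}
\item Monomials $\omega_1,\dots,\omega_n$ in $t_1,\dots,t_e$, of degrees $a_j\ge2$, whose exponent matrix has rank $e$. Through them $\bT=(k^*)^e$ acts on $k^n$ with finite kernel.
\item Points $\kappa_1,\dots,\kappa_q\in(k^*)^n$, $q\ge1$. Let $Z_i$ be the closure of $\bT\kappa_i$ and $\p_i\subset k[y]=k[y_1,\dots,y_n]$ its ideal.
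\item Nonconstant monomials $N_1,\dots,N_q$ in disjoint sets of variables. Let $x$ denote the list of all these variables and $l$ their number.
\end{itemize}
Let $\mathcal R\subset k[y,x^{\pm1}]$ be the $k[x]$-span of the elements
$$f/(N_1^{\nu_1}\cdots N_q^{\nu_q}),\qquad\nu_i\ge0,\quad f\in\p_1^{(\nu_1)}\cap\dots\cap\p_q^{(\nu_q)}.$$

\stm{PROPOSITION 5.2.}
There are a nilpotent Lie algebra $\g$ and a torus $T\subset\Der\g$ such that
$$S(\g)^{\g}\cong\mathcal R,\qquad i(\g)=n+l,\qquad i(T\oplus\g)=n-e.$$

\stm{PROOF.}
In the first two steps the index $i$ is fixed.

\medskip
{\it Step 1.} Put $\varphi_j=\kappa_{ij}\omega_j$ and write $\omega_j=t_{b(j)}t^{\gamma_j}$ for some variable $t_{b(j)}$. Consider the tuples $(\theta,\Phi_1,\dots,\Phi_n)$ with $\theta\in k^e$ and $\Phi_j\in\Pi_{a_j-1}$. The $\sigma_c$, together with the $\varepsilon_Q$ applied to each $\Phi_j$ separately, generate a unipotent group that acts simply transitively on these tuples.

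Let $\Phi_j^{\rm top}$ be the homogeneous part of $\Phi_j$ of degree $a_j-1$. The group acts on $(\theta,\Phi_1^{\rm top},\dots,\Phi_n^{\rm top})$ by translations. Hence the stabilizer $G$ of the linear subspace
$$\bA=\{\Phi_j^{\rm top}=\kappa_{ij}\,\theta_{b(j)}\Theta^{\gamma_j}\ \text{for all }j\}$$
is simply transitive on $\bA$. Coordinates on $\bA$ are the $\theta_a$ and the lower coefficients $p_{j\beta}$ of the $\Phi_j$. Define $\eta^{(i)}:\bA\to k^n$ by
\begin{equation}
\eta^{(i)}_j=\Phi_j(\theta)=\varphi_j(\theta)+\sum_{|\beta|\le a_j-2}p_{j\beta}\,\theta^\beta. \tag{2}
\end{equation}
By Lemma 5.1, $G$ translates $\eta^{(i)}$ through a surjective homomorphism $\chi_i:G\to k^n$.

Let $\lambda\in\bT$ act by $\theta\mapsto\lambda\theta$ and $\Phi_j\mapsto\omega_j(\lambda)\Phi_j(\lambda^{-1}\Theta)$. This action is linear, preserves $\bA$, normalizes $G$, and multiplies $\eta^{(i)}_j$ by $\omega_j(\lambda)$.

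\medskip
{\it Step 2.} Write $N_i=x_0^{m_0}x_1^{m_1}\cdots x_b^{m_b}$, with all exponents positive, and let $m=\deg N_i$. We use Lemma 5.1 again, with $b+1$ variables $\Xi_1,\dots,\Xi_{b+1}$, with $d=m-1$ and with $M=\bA$. Denote the pairs by $(\vartheta,\Psi)$. The monomial $\zeta=\Xi_1^{m_1}\cdots\Xi_b^{m_b}$ has degree at most $m-1$. If $g\in G$ acts on $\bA$ by $p\mapsto A_gp+u_g$, let it act on the pairs by
$$(\vartheta,\Psi)\mapsto(\vartheta,\ A_g\Psi+\zeta\,u_g).$$
This action commutes with the shifts $\sigma_c$ in the last coordinate, because $\zeta$ does not involve $\Xi_{b+1}$. Both normalize the group of the $\varepsilon_Q$ with $Q_0=0$. Let $H_i$ be the unipotent group generated by these three groups. It maps onto $G$, and
$$p=\Psi(\vartheta)/\zeta(\vartheta)\in\bA$$
is equivariant. For given nonzero $\vartheta_1,\dots,\vartheta_b$, the group $H_i$ is simply transitive on the pairs. Indeed, $G$ and the shifts are simply transitive on the values $(p,\vartheta_{b+1})$, and the $\varepsilon_Q$ are simply transitive on the fibers.

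Now homogenize. Let $E_i$ be the vector space with coordinates $x_0$, $x_a=x_0\vartheta_a$ for $1\le a\le b$, $u=x_0\vartheta_{b+1}$, and the coefficients of $x_0\Psi$. Then $H_i$ acts linearly and unipotently on $E_i$ and fixes $x_0,\dots,x_b$. Moreover
$$p=P/N_i,\qquad\text{where }P=x_0^m\Psi(\vartheta).$$
Each coordinate of $P$ is a form of degree $m-1$ in $x_0,\dots,x_b,u$, with its own indeterminate coefficients. The terms in $u^{m-1}$ show that the coordinates of $P$ are algebraically independent modulo any $x_a$.

The torus $\bT$ acts on $E_i$ through $\bA$. A second torus, of dimension $b+1$, is generated by the scalars on $E_i$ and by the maps
$$\vartheta_a\mapsto\lambda\vartheta_a,\qquad\Psi\mapsto\lambda^{m_a}\Psi(\dots,\lambda^{-1}\Xi_a,\dots),\qquad1\le a\le b.$$
It fixes $p$ and scales $x_0,\dots,x_b$ independently. The two tori commute and normalize $H_i$.

\medskip
{\it Step 3.} Put $E=\prod E_i$ and $\eta=\sum\eta^{(i)}$. Let $U$ be the kernel of $\sum\chi_i:\prod H_i\to k^n$. On the open set where no variable of $x$ vanishes, $\prod H_i$ is simply transitive on the fibers of $x$. So $U$ is simply transitive on the fibers of $(x,\eta)$, and
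$$k[E]^U=k[E]\cap k[x^{\pm1},\eta].$$
The torus $\bT\times(k^*)^l$, with $\bT$ acting on all $E_i$ at once, normalizes $U$. It acts on the general values of $(x,\eta)$ with finite stabilizers. Let $T$ be its Lie algebra, and let $\g=\Lie U\oplus E^*$, which is nilpotent. By Lemma 2.4,
$$S(\g)^{\g}=k[E]^U,\qquad i(\g)=n+l,\qquad i(T\oplus\g)=(n+l)-(e+l).$$

\medskip
{\it Step 4.} It remains to compute $k[E]^U$. Put $N=N_1\cdots N_q$ and $y_j=N^{a_j}\eta_j$. Fix $i$, and let $x_a$ be a variable occurring in $N_i$ with exponent $m_a$. Put $N'=N/N_i$, and write the coordinates of $P$ on $E_i$ as $\tau=N_i\theta$ and $\pi_{j\beta}=N_ip_{j\beta}$. For $i'\ne i$, the function $N^{a_j}\eta_j^{(i')}$ is a polynomial divisible by $N_i^2$, since $a_j\ge2$. So (2) gives
$$y_j=\varphi_j(N'\tau)+N_i\,s_j,\qquad s_j\equiv N'^{\,a_j}\sum_{|\beta|=a_j-2}\pi_{j\beta}\tau^\beta\pmod{N_i},$$
with polynomials $s_j$. By Step 2, the coordinates of $N'\tau$ and the $s_j$ are algebraically independent modulo $x_a$.

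For $0\ne f\in k[y]$, let $o_i(f)$ be its order of vanishing at a general point of $Z_i$. By the Zariski--Nagata theorem this is the largest $\nu$ with $f\in\p_i^{(\nu)}$. The map $\varphi$ has dense image in $Z_i$. Taylor expansion at $\varphi(N'\tau)$ therefore shows that $x_a$ divides $f(y)$ exactly $m_ao_i(f)$ times.

Scalars in $\bT$ multiply $y_j$ by their $a_j$-th power. Combining them with $(k^*)^l$, we get a torus that fixes the $y_j$ and scales the variables of $x$ independently. Hence $k[E]^U$ is spanned by the elements $x^\alpha f(y)$, $\alpha\in\bZ^l$, that it contains. By the above, such an element is a polynomial on $E$ exactly when $x^\alpha\prod N_i^{o_i(f)}\in k[x]$. Thus $k[E]^U=\mathcal R$. \finis

\stm{THEOREM 5.3.}
For a $k$-algebra $A\ne k$ the following are equivalent.
\begin{itemize}
\item[(a)] $A\cong Sz(U(\g))$ for a solvable $\g$ having a torus $T$ with $i(T\oplus\g)\le1$.
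\item[(b)] $A\cong Z(U(\g))$ for a nilpotent $\g$ having a torus $T$ with $i(T\oplus\g)\le1$.
\item[(c)] $A$ is a polynomial algebra in finitely many variables, or $A$ is of the form (1) with pairwise coprime $d_i$ and at most two thick monomials.
\end{itemize}

\stm{PROOF.}
Clearly (b) implies (a), and (a) implies (c) by Theorem 3.1. Assume (c). Adding a one-dimensional abelian summand to $\g$, together with its torus, adjoins a variable to the center and leaves $i(T\oplus\g)$ unchanged. So we may assume $s\ge3$ and $h=0$. We may also assume that $M_i$ is not thick for $i\ge3$. Then $M_i=z_iN_i$, where $z_i$ is a variable and $N_i$ is a nonconstant monomial not involving $z_i$.

Let $y_1,\dots,y_n$ be the variables of $M_1$ and $M_2$. The integer weightings of these variables that give $M_1$ and $M_2$ the same weight form a lattice of rank $n-1$. It contains a positive vector, and hence $n-1$ independent vectors with all entries at least $2$. We use these as the exponent vectors of $t_1,\dots,t_e$ in $\omega_1,\dots,\omega_n$, with $e=n-1$.

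Since $\gcd(d_1,d_2)=1$, each $f_i=M_1-c_iM_2$ is irreducible. Its zero set is the closure of a $\bT$-orbit in $(k^*)^n$. Apply Proposition 5.2 to these orbit closures and to $N_3,\dots,N_s$. We have $\p_i^{(\nu)}=(f_i^\nu)$, and the $f_i$ are pairwise coprime. So
$$\mathcal R=k[y,x,f_3/N_3,\dots,f_s/N_s],\qquad i(T\oplus\g)=1.$$
Sending $z_i$ to $f_i/N_i$ maps $A$ onto $\mathcal R$. Now $A$ is spanned over $k[y]$ by the monomials in $x,z$ that are divisible by no $z_iN_i$. Their images have pairwise distinct multidegrees in $x$. So the map is injective. \finis

\stm{THEOREM 5.4.}
There are a nilpotent Lie algebra $\g$ of index four and a torus $T$ such that $L=T\oplus\g$ has index two, and neither $Z(U(\g))$ nor $Sz(U(L))$ is finitely generated.

\stm{PROOF.}
Apply Proposition 5.2 with $n=3$, $e=q=1$, $\omega=(t^{25},t^{29},t^{72})$, $\kappa_1=(1,1,1)$ and $N_1=x$. Then $i(\g)=4$, $i(L)=2$ and
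$$Z(U(\g))\cong\bigoplus_{\nu\in\bZ}\p^{(\nu)}x^{-\nu},$$
where $\p^{(\nu)}=k[y]$ for $\nu\le0$. If this $\bZ$-graded algebra were finitely generated, its part with $\nu\ge0$ would be finitely generated as well. That contradicts Theorem 2.6. By Lemma 2.4 the semi-invariants of $S(L)$ lie in $S(\g)$, so $Sz(S(L))=S(\g)^{\g}$. \finis

\head{REFERENCES}
\begin{itemize}
\item[{[A]}] M. Artin, Some numerical criteria for contractability of curves on algebraic surfaces, Amer. J. Math. 84 (1962), 485--496.
\item[{[D]}] J. Dixmier, Enveloping Algebras, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.
\item[{[DDV]}] J. Dixmier, M. Duflo, M. Vergne, Sur la repr\'esentation coadjointe d'une alg\`ebre de Lie, Compositio Math. 29 (1974), 309--323.
\item[{[DG]}] B. Doran, N. Giansiracusa, Projective linear configurations via non-reductive actions, arXiv:1401.0691.
\item[{[FN]}] G. Freudenburg, T. Nagamine, Affine and unirational unique factorial domains with unmixed gradings, arXiv:2307.05859.
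\item[{[GNW]}] S. Goto, K. Nishida, K. Watanabe, Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question, Proc. Amer. Math. Soc. 120 (1994), 383--392.
\item[{[HH]}] J. Hausen, E. Herppich, Factorially graded rings of complexity one, arXiv:1005.4194.
\item[{[K]}] G. Kempf, Some quotient surfaces are smooth, Michigan Math. J. 27 (1980), 295--299.
\item[{[KM]}] K. Kurano, N. Matsuoka, On finite generation of symbolic Rees rings of space monomial curves and existence of negative curves, J. Algebra 322 (2009), 3268--3290.
\item[{[N]}] M. Nagata, On the 14-th problem of Hilbert, Amer. J. Math. 81 (1959), 766--772.
\item[{[O1]}] A. I. Ooms, Computing invariants and semi-invariants by means of Frobenius Lie algebras, J. Algebra 321 (2009), 1293--1312.
\item[{[O2]}] A. I. Ooms, The polynomiality of the Poisson center and semi-center of a Lie algebra and Dixmier's fourth problem, arXiv:1605.04200.
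\item[{[OV]}] A. I. Ooms, M. Van den Bergh, A degree inequality for Lie algebras with a regular Poisson semi-center, arXiv:0805.1342.
\item[{[RV]}] R. Rentschler, M. Vergne, Sur le semi-centre du corps enveloppant d'une alg\`ebre de Lie, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 389--405.
\item[{[SK]}] M. Sato, T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, Nagoya Math. J. 65 (1977), 1--155.
\item[{[T]}] J. Tevelev, Hilbert's 14th problem for $\mathbb G_a\times\mathbb G_a$, arXiv:2612.09366.
\item[{[Y]}] O. Yakimova, Contact Lie algebras, generic stabilisers, and affine seaweeds, arXiv:2412.06585.
\item[{[Z]}] O. Zariski, Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de Hilbert, Bull. Sci. Math. 78 (1954), 155--168.
\end{itemize}

\end{document}
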